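\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\Ni}{{\bf N}}
\newcommand{\Ri}{{\bf R}}
\newcommand{\Ci}{{\bf C}}
\newcommand{\cc}{{\cal C}}
\newcommand{\RRe}{\mathop{\rm Re}}
\newcommand{\IIm}{\mathop{\rm Im}}
\newcommand{\proofof}[1]{\noindent{\bf #1}\hspace{8pt}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1}\hspace{8pt}}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Sectorial forms without completion}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}

\begin{quote}
Arendt and ter Elst showed that every densely defined sectorial form, closable
or not, determines the generator of a holomorphic semigroup.
We give a short proof of the most general version of their theorem which never
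leaves the form domain.
The generator is obtained from finite systems of linear equations and the
parallelogram law.
No completion, Riesz representation, Lax--Milgram lemma or weak compactness is
needed.
\end{quote}

\section{Introduction} \label{S1}

A sesquilinear form is often the only explicit datum of an evolution equation,
and the generator has to be constructed from it.
In the classical theory of Kato \cite{Kat} the form is required to be closable.
Arendt and ter Elst \cite{AE1} discovered that this requirement is superfluous.
The purpose of this note is to give a simpler proof of their theorem.

The setting is the following.
Let $H$ be a Hilbert space, $D(a)$ a vector space,
$a \colon D(a) \times D(a) \to \Ci$ a sesquilinear form and
$j \colon D(a) \to H$ a linear map, which need not be injective.
Write $a(u) = a(u,u)$ and
$\Sigma_\theta = \{ r e^{i\alpha} : r \geq 0, \; |\alpha| \leq \theta \}$.
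One says that $a$ is {\bf $j$-sectorial} with {\bf vertex} $\gamma \in \Ri$ and
{\bf semi-angle} $\theta \in [0,\frac{\pi}{2})$ if
\[
a(u) - \gamma \, \|j(u)\|_H^2 \in \Sigma_\theta \qquad (u \in D(a)).
\]
In that case
\[
\|u\|_a = \big( \RRe a(u) + (1-\gamma) \, \|j(u)\|_H^2 \big)^{1/2}
\]
is the seminorm of a semi-inner product on $D(a)$, and $\|j(u)\|_H \leq \|u\|_a$.
Cauchy sequences in $D(a)$ refer to this seminorm.
An operator $A$ in $H$ is {\bf $m$-sectorial} with vertex $\gamma$ and
semi-angle $\theta$ if $(Ax,x)_H - \gamma \, \|x\|_H^2 \in \Sigma_\theta$ for all
$x \in D(A)$ and $A - \lambda I$ is surjective for some $\lambda < \gamma$.

\begin{thm}[Arendt and ter Elst] \label{tmain}
Let $a$ be $j$-sectorial with vertex $\gamma$ and semi-angle $\theta$, and let
$j(D(a))$ be dense in $H$.
\begin{itemize}
\item[\rm (a)]
For all $x,f \in H$ the next two conditions are equivalent.
\begin{itemize}
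\item[\rm (i)]
There is a sequence $(u_n)$ in $D(a)$ with $\sup_n \RRe a(u_n) < \infty$ such
that $j(u_n) \to x$ weakly in $H$ and $a(u_n,v) \to (f,j(v))_H$ for all
$v \in D(a)$.
\item[\rm (ii)]
There is a Cauchy sequence $(w_n)$ in $D(a)$ such that $j(w_n) \to x$ in $H$
and $a(w_n,v) \to (f,j(v))_H$ for all $v \in D(a)$.
\end{itemize}
\item[\rm (b)]
The pairs $(x,f)$ which satisfy these conditions form the graph of an
$m$-sectorial operator $A$ with vertex $\gamma$ and semi-angle $\theta$.
\item[\rm (c)]
The operator $-A$ generates a holomorphic $C_0$-semigroup $S$ on the interior
of $\Sigma_{\frac{\pi}{2}-\theta}$, and $\|S_z\| \leq e^{-\gamma \RRe z}$ there.
\end{itemize}
\end{thm}

Statements (a) and (b) are Theorem~3.2 of \cite{AE1}.
The other two main generation theorems of that paper, Theorems~1.1 and~2.1, are
special cases and are deduced in Section~\ref{S4}.

The proof in \cite{AE1} has four parts.
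The space $D(a)$ is completed to a Hilbert space $V$.
Then $a$ and $j$ are extended to $V$.
Next a generation theorem for forms on $V$ is derived from the Lax--Milgram
lemma.
Finally weak compactness in $V$ shows that the resulting operator is the one
described by~(i).
The survey \cite{AE2} takes the same route.
The most compact account known to us is by Vogt and Voigt (\cite{VV}, Section~2
and Remark~3.2(d)), who write the resolvent in terms of the inverse of the
Lax--Milgram operator on $V$.
It too rests on the completion, and it does not include the identification
with~(i).
Ter Elst, Sauter and Vogt \cite{ESV} recover the third part from a range
condition for accretive forms.
For symmetric forms see also Simon \cite{Sim}, Hassi and de Snoo \cite{HS}, and
Sebesty\'en and Tarcsay~\cite{ST}.

Our proof omits all four parts.
We read $Ax = f$ as an infinite system of scalar linear equations for an unknown
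in $D(a)$.
By Lemma~\ref{lsystem}, such a system is solved in the limit by a Cauchy
sequence as soon as its finite subsystems have approximate solutions in a fixed
ball.
Condition~(i) supplies such solutions, and this gives~(a).
Linear algebra supplies them as well, and this gives the range condition in~(b).
The proof of the lemma is a single use of the parallelogram law, the same one
with which the usual proofs of the Riesz and Lax--Milgram theorems begin.
As in \cite{AE1}, Statement~(c) is read off from (b) by the textbook generation
theorem for $m$-sectorial operators.

The ingredients are classical.
The minimal norm argument is the one in Riesz's proof of the projection theorem
\cite{Rie}.
Its version for decreasing families of convex sets is standard (see \cite{Bou},
Chapter~V, \S1), and it serves as a substitute for weak compactness in
\cite{BSV}, for example.
Solving finite subsystems with a uniform bound is Galerkin's method
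(see \cite{Lio}).
In \cite{ChE} and \cite{VV} that method approximates an operator which has
already been constructed.
What we have not found in the literature is the observation that these two ideas
work in $D(a)$ itself and then give the whole of (a) and~(b).

All vector spaces are complex, forms are linear in the first variable, and
operators are linear and single-valued.

\section{Infinite systems of linear equations} \label{S2}

In this section $E$ is a vector space with a semi-inner product and seminorm
$\|\cdot\|$.
It need not be complete or separable, and the index set $\Lambda$ below may be
uncountable.

\begin{lemma} \label{lsystem}
For each $k \in \Lambda$ let $\ell_k$ be a bounded linear functional on $E$ and
let $c_k \in \Ci$.
Suppose there is an $r \geq 0$ such that for every finite $J \subset \Lambda$ and
every $\varepsilon > 0$ some $u \in E$ satisfies
\[
\|u\| \leq r \qquad \mbox{and} \qquad
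|\ell_k(u) - c_k| < \varepsilon \quad (k \in J).
\]
Then there is a Cauchy sequence $(w_n)$ in $E$ with $\ell_k(w_n) \to c_k$ for all
$k \in \Lambda$.
\end{lemma}

\proofof{Proof}
Let $\cc$ consist of all finite intersections of the convex sets
$\{ u \in E : |\ell_k(u) - c_k| < \varepsilon \}$, where $k \in \Lambda$ and
$\varepsilon > 0$.
Set $d(C) = \inf_{u \in C} \|u\|^2$ and $d = \sup_{C \in \cc} d(C)$.
By hypothesis $d \leq r^2$.
Since $d(C)$ can only grow when $C$ shrinks, there are
$C_1 \supset C_2 \supset \ldots$ in $\cc$ with $d(C_n) \geq d - \frac{1}{n}$.
The sets
\[
K_n = \{ u \in C_n : \|u\|^2 < d + \tfrac{1}{n} \}
\]
decrease, and each of them meets every $C \in \cc$, because
$d(C_n \cap C) \leq d$.
If $u,w \in K_n$, then $\frac{u+w}{2} \in C_n$, so
\[
\|u - w\|^2
= 2 \|u\|^2 + 2 \|w\|^2 - 4 \|\tfrac{u+w}{2}\|^2
\leq \tfrac{8}{n} .
\]
Choose any $w_n \in K_n$.
Then $(w_n)$ is a Cauchy sequence.
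For all $k \in \Lambda$ the set $K_n$ contains points at which $|\ell_k - c_k|$
is arbitrarily small.
Hence $|\ell_k(w_n) - c_k| \leq \|\ell_k\| \, (8/n)^{1/2}$.\eop

\section{The generation theorem in the incomplete case} \label{S3}

\proofof{Proof of Theorem~\ref{tmain}}
We begin with two standard preparations.
Adding $(1-\gamma) \, (j(u),j(v))_H$ to $a(u,v)$ moves the vertex to $1$ and does
not change the seminorm.
In both (i) and (ii) it merely replaces $f$ by $f + (1-\gamma) x$, since weakly
convergent sequences in $H$ are bounded.
So we may assume that $\gamma = 1$, and then
\[
\|j(u)\|_H^2 \leq \RRe a(u) = \|u\|_a^2 \qquad (u \in D(a)).
\]
Next write $a = h + i s$ with symmetric forms $h$ and $s$, and set
$\tau = \tan \theta$.
Then $0 \leq \tau h(u) + s(u) \leq 2 \tau h(u)$.
The Cauchy--Schwarz inequality, applied to both terms of
$a = (1 - i \tau) h + i (\tau h + s)$, gives
\begin{equation}
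|a(u,v)| \leq M \, \|u\|_a \, \|v\|_a \qquad (u,v \in D(a))
\label{ebound}
\end{equation}
with $M = 1 + 3\tau$ (cf.\ \cite{Kat}, Subsection~VI.1.2).

\step{1} {\it Conditions {\rm (i)} and {\rm (ii)} are equivalent.}
Clearly (ii) implies~(i).
Conversely, assume (i) and consider the following equations for $u \in D(a)$:
\begin{alignat}{2}
a(u,v) & = (f,j(v))_H & \qquad & (v \in D(a)), \label{eform} \\
(j(u),g)_H & = (x,g)_H & & (g \in H). \label{etrace}
\end{alignat}
The left hand sides are bounded linear functionals of $u$.
The sequence $(u_n)$ is bounded and satisfies each equation in the limit.
By Lemma~\ref{lsystem} some Cauchy sequence $(w_n)$ also satisfies each equation
in the limit.
Then $(j(w_n))$ converges in $H$, and its limit is $x$ by (\ref{etrace}).
This is~(ii).

\step{2} {\it The pairs $(x,f)$ form the graph of a sectorial operator.}
By (ii) they form a subspace of $H \times H$.
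Let $x$, $f$ and $(w_n)$ be as in~(ii).
By (\ref{ebound}),
\[
|(f,j(w_n))_H - a(w_n)|
= \lim_{m \to \infty} |a(w_m - w_n, w_n)|
\leq M \, \|w_n\|_a \, \sup_{m \geq n} \|w_m - w_n\|_a ,
\]
which tends to $0$.
Therefore $a(w_n) \to (f,x)_H$, and so $(f,x)_H - \|x\|_H^2 \in \Sigma_\theta$.
If $x = 0$, then $\|w_n\|_a^2 = \RRe a(w_n) \to 0$.
Hence $(f,j(v))_H = \lim a(w_n,v) = 0$ for all $v \in D(a)$, and $f = 0$ by
density.
Thus the subspace is the graph of an operator $A$.

\step{3} {\it The operator $A$ is surjective.}
Let $f \in H$ and let $F$ be a finite-dimensional subspace of $D(a)$.
If $v \in F$ and $a(\,\cdot\,,v)$ vanishes on $F$, then
$\|j(v)\|_H^2 \leq \RRe a(v) = 0$, so $(f,j(v))_H = 0$.
This is the solvability condition for a finite linear system.
Hence there is a $u \in F$ with
\[
a(u,v) = (f,j(v))_H \qquad (v \in F).
\]
The choice $v = u$ gives $\|u\|_a^2 \leq \|f\|_H \, \|u\|_a$.
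So every finite subsystem of (\ref{eform}) has a solution with
$\|u\|_a \leq \|f\|_H$.
By Lemma~\ref{lsystem} there is a Cauchy sequence $(w_n)$ with
$a(w_n,v) \to (f,j(v))_H$ for all $v \in D(a)$.
Then $x = \lim j(w_n)$ exists in $H$ and $Ax = f$.
Since $0 < \gamma$, the operator $A$ is $m$-sectorial.

\medskip

This proves (a) and~(b).
For (c) we quote \cite{Kat}, Theorem~IX.1.24 (see also \cite{AE2},
Theorem~3.2): if $B$ is $m$-sectorial with vertex $0$ and semi-angle $\theta$,
then $-B$ generates a $C_0$-semigroup which is holomorphic and contractive on the
interior of $\Sigma_{\frac{\pi}{2}-\theta}$.
Apply this to $B = A - \gamma I$.\eop

\section{Applications} \label{S4}

We finish with the two special cases announced in the introduction.

\subsection{Densely defined forms}

The first is Theorem~1.1 of \cite{AE1}.

\begin{cor} \label{cdense}
Let $D(a)$ be a dense subspace of $H$ and suppose that
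$a(u) - \gamma \, \|u\|_H^2 \in \Sigma_\theta$ for all $u \in D(a)$, where
$\gamma \in \Ri$ and $\theta \in [0,\frac{\pi}{2})$.
Declare $Ax = f$ if some sequence $(u_n)$ in $D(a)$, with $(\RRe a(u_n))$
bounded, satisfies $u_n \to x$ in $H$ and $a(u_n,v) \to (f,v)_H$ for all
$v \in D(a)$.
This defines an operator $A$, and $-A$ generates a holomorphic $C_0$-semigroup on
the interior of $\Sigma_{\frac{\pi}{2}-\theta}$.
\end{cor}

\proofof{Proof}
Let $j$ be the inclusion.
The stated condition follows from (ii) and implies~(i), so Theorem~\ref{tmain}
applies.\eop

\subsection{The complete case}

The second is Theorem~2.1 of \cite{AE1}.
There it is the starting point of the proof, whereas here it is a consequence.

\begin{cor} \label{ccomplete}
Let $V$ be a Hilbert space, $j \colon V \to H$ a bounded operator with dense
range and $a$ a sesquilinear form on $V$.
Suppose there are $c,\mu > 0$ and $\omega \in \Ri$ with
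\[
|a(u,v)| \leq c \, \|u\|_V \, \|v\|_V
\qquad \mbox{and} \qquad
\RRe a(u) + \omega \, \|j(u)\|_H^2 \geq \mu \, \|u\|_V^2
\]
for all $u,v \in V$.
Then the pairs $(j(u),f)$, where $u \in V$ and $f \in H$ satisfy
$a(u,v) = (f,j(v))_H$ for all $v \in V$, form the graph of an $m$-sectorial
operator.
\end{cor}

\proofof{Proof}
The form is $j$-sectorial with vertex $-\omega$ and semi-angle $\arctan(c/\mu)$,
and $\|\cdot\|_a$ is equivalent to $\|\cdot\|_V$.
So a Cauchy sequence as in (ii) converges to some $u \in V$ with $j(u) = x$ and
$a(u,v) = (f,j(v))_H$ for all $v \in V$.
Conversely, for such a $u$ the constant sequence $w_n = u$ satisfies~(ii).
Now use Theorem~\ref{tmain}(b).\eop

\end{document}
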